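\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\#\ \underline{#1:}\ }

\begin{document}
\title{Bias in Three-way Gravity Models of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We derive a stochastic expansion of the three-way fixed effects Poisson pseudo-maximum likelihood (FE-PPML) estimator that holds for every number of periods $T$ as the number of countries $N$ grows. It leaves serial dependence within pairs unrestricted and needs only $2+\nu$ moments. Besides the fixed-$T$ bias of Weidner and Zylkin (2021), it contains a term of order $1/N^2$ that does not shrink with $T$. With weakly dependent data, FE-PPML is correctly centered if $T\to\infty$ and $T/N^2\to0$, and an example shows that both conditions are necessary. We also give a single bias correction that yields asymptotically exact confidence intervals for all $T=o(N^2)$.

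\section{Introduction}

The effects of trade policies are commonly estimated by PPML with exporter-time, importer-time and pair fixed effects. The asymptotic theory for this estimator is due to Weidner and Zylkin (2021), WZ below. Their main result, Proposition 3, holds $T$ fixed, assumes $8+\nu$ moments, and finds an incidental parameter problem (IPP): a bias of the same order, $1/N$, as the standard error.

Applied panels, however, run from a handful of periods to more than sixty, and trade flows are persistent and heavy-tailed. For long panels, WZ let $T$ grow in their fixed-$T$ formula and conclude (Remark 2(ii)) that the asymptotic bias vanishes when $N$ and $T$ are both large. That calculation does not control the terms which the fixed-$T$ formula discards. We control them here, with the following results.
\begin{enumerate}
\item \emph{One expansion for every $T$.} It allows $T$ to be fixed or to grow at any rate, however fast, with any serial dependence.
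\item \emph{A second source of bias.} The exporter-time and importer-time effects jointly produce a bias of order $1/N^2$, whatever the value of $T$.
\item \emph{A sharp threshold.} With weak dependence, the estimator is centered in general exactly when $1\ll T\ll N^2$. WZ's remark is thus correct when $N$ and $T$ grow at the same rate, the case named in their introduction, but false without a rate restriction.
\item \emph{An optimal moment exponent.} We need $2+\nu$ moments for some $\nu>0$. The expansion fails for $\nu=0$.
\item \emph{Inference.} Reweighting the pairs gives exact asymptotic coverage for all $T=o(N^2)$. The user need not know how persistent the data are.
\end{enumerate}

The usual route to such results is a Taylor expansion around uniformly consistent fixed effects. It is closed here. When $T$ is fixed the pair effects are inconsistent, and when $T$ is very large some exporter-time effects are far from the truth or fail to exist. We instead use the fact that the PPML fit is the table closest in relative entropy to the model among all tables with the observed margins. We write down an explicit approximate fit and construct one table near it with exactly the observed margins. This forces the actual fit to be near it too. Outliers and badly behaved periods are simply copied from the data into the constructed table.

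Besides WZ, the closest work is Czarnowske and Stammann (2025), which supersedes the proportional-rate analysis of Stammann (2023). They show that three-way PPML is centered in a framework where all three dimensions grow jointly and the data are weakly dependent. They also cover other estimators and predetermined regressors, which we do not. Our Lemma \ref{lem:proj} plays the role of the inverse Hessian approximations in their paper, in WZ, and in Fern\'andez-Val and Weidner (2016). Yang and Zhang (2023), extending Jochmans (2017), and Resende et al.\ (2025) avoid the bias by using different estimators. Egger, Ji and Wang (2026) obtain stable limits for two-way PPML when the variance is infinite. Our bias terms have the form of the classical second-order formula for generalized linear models (Cordeiro and McCullagh, 1991). Bootstrap bias correction for gravity models was proposed by Zylkin (2024), and Student intervals from a few re-estimates are due to Lam (2022) and, for fixed effects models, Higgins (2026).

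Section \ref{sec:model} sets up the model, Section \ref{sec:results} states the results, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{The Three-way Gravity Model}\label{sec:model}

We observe $y_{ijt}\ge0$ and $x_{ijt}\in\mathbb R^K$ for $i\ne j$ in $\{1,\dots,N\}$ and $t=1,\dots,T$. There are $n=N(N-1)T$ cells, and $p=(i,j)$ denotes a pair. We condition throughout on the regressors and fixed effects. The model is
\begin{equation}\label{model}
\E y_{ijt}=\lambda_{ijt}=\exp(x_{ijt}'\beta^0+\alpha_{it}+\gamma_{jt}+\eta_{ij}).
\end{equation}
The estimator $\widehat\beta$ is any maximizer of $\mathcal L(\beta)$, the supremum of the Poisson log-likelihood over the fixed effects. Limits are taken as $N\to\infty$, with $T=T_N\ge2$ an arbitrary sequence.

For an array $f=(f_{ijt})$ put $\av f=n^{-1}\sum\lambda_{ijt}f_{ijt}$. Products and ratios of arrays are cellwise. Let $V_1,V_2,V_3$ be the spaces of arrays that depend only on $(i,t)$, $(j,t)$ and $(i,j)$, and let $V$ be their sum. Write $E_k$, $P_{kl}$ and $P$ for the orthogonal projections onto $V_k$, $V_k+V_l$ and $V$ in the inner product $\av{fg}$. Thus $E_k$ is a $\lambda$-weighted average and $P_{kl}$ is a weighted two-way fit. Define
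\[
e=y/\lambda-1,\qquad \tx=x-Px,\qquad W=\av{\tx\tx'},\qquad U=\av{\tx e}.
\]

\begin{assumption}\label{A}
There are constants $C_0,\nu>0$, not depending on $N$ or $T$, such that:
(i) the vectors $(y_{ij1},\dots,y_{ijT})$ are independent across pairs and satisfy \eqref{model};
(ii) $|x_{ijt}|\le C_0$, $1/C_0\le\lambda_{ijt}\le C_0$ and $\E y_{ijt}^{2+\nu}\le C_0$;
(iii) the eigenvalues of $W$ are at least $1/C_0$.
\end{assumption}

This is WZ's Assumption A with $8+\nu$ replaced by $2+\nu$ and with $T$ free. The lower bound on $\lambda$ is used in their proof as well. Serial dependence is not restricted. We only measure it, by
\[
\kappa=\max_{i,j,t}\ \frac1T\sum_{s=1}^T|\Cov(y_{ijt},y_{ijs})|.
\]
This number is bounded, and $1/\kappa$ is the effective length of the panel. With summable autocovariances and variances bounded away from zero, $\kappa$ is of order $1/T$. With permanent shocks it is of order one for every $T$.

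\section{Results for Panels of Any Length}\label{sec:results}

\subsection{Asymptotic Bias}

Each of the three ways of choosing two sets of fixed effects contributes a bias term:
\[
b_{kl}=-\tfrac12\,W^{-1}\,\E\av{\tx\,(P_{kl}e)^2},\qquad b=b_{13}+b_{23}+b_{12}.
\]

\begin{proposition}\label{main}
Let Assumption \ref{A} hold. There is an $\epsilon>0$, depending only on $\nu$, such that for every sequence $T\ge2$ the estimator exists with probability approaching one and
\begin{equation}\label{expansion}
\widehat\beta-\beta^0=W^{-1}U+b+O_P\Big(N^{-\epsilon}\Big(\frac{\sqrt\kappa}{N}+\frac1{N^2}\Big)\Big).
\end{equation}
Here $\Var(U)=O(\kappa/N^2)$, the terms $b_{13}$ and $b_{23}$ are $O(\kappa/N)$, and $b_{12}=O(1/N^2)$. In the notation of WZ, $b_{13}=W_N^{-1}B_N/(N-1)$ and $b_{23}=W_N^{-1}D_N/(N-1)$.
\end{proposition}

In particular, FE-PPML is consistent for every $T$. The term $b_{12}$ is negligible for fixed $T$, and WZ's Proposition 3 then follows from Lyapunov's theorem with $2+\nu$ moments. But $b_{12}$ comes from the correlation between the exporter and importer effects estimated within one period, so adding periods does not reduce it.

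For normal limits we need a central limit theorem for the score itself. Write $U=\sum_pU_p$ with $U_p=n^{-1}\sum_t\tx_{pt}(y_{pt}-\lambda_{pt})$, and let $\Sigma=W^{-1}\Var(U)W^{-1}$.

\begin{assumption}\label{B}
The eigenvalues of $N^2\Var(U)/\kappa$ are bounded away from zero, and the variables $N^4|U_p|^2/\kappa$ are uniformly integrable over $p$ and $N$.
\end{assumption}

The second part follows from Assumption \ref{A} if $\kappa$ is bounded away from zero. Both parts follow if the $y_{ijt}$ are independent with variances bounded away from zero.

\begin{corollary}\label{cor}
Under Assumptions \ref{A} and \ref{B}:
\begin{enumerate}
\item[(i)] if $\kappa N^{2+\epsilon}$ is bounded away from zero, $\Sigma^{-1/2}(\widehat\beta-\beta^0-b)\to_d\mathcal N(0,I)$;
\item[(ii)] if $\kappa\to0$ and $\kappa N^2\to\infty$, $\Sigma^{-1/2}(\widehat\beta-\beta^0)\to_d\mathcal N(0,I)$;
\item[(iii)] if $\kappa N^2\to0$, $N^2(\widehat\beta-\beta^0-b_{12})\to_p0$.
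\end{enumerate}
\end{corollary}

\subsubsection*{Illustrating the Threshold}

The range in part (ii) cannot be enlarged at either end.

\begin{proposition}\label{example}
Let $N$ and $T$ be even, $\beta^0=0$, $\lambda\equiv1$ and $x_{ijt}=(-1)^{i+j+t}$. Let the $y_{ijt}$ be independent gamma variables with variance $2+x_{ijt}$. Then Assumptions \ref{A} and \ref{B} hold, $\kappa=3/T$, and
\[
\Sigma^{-1/2}\widehat\beta=Z_N-(1+o_P(1))\left(\sqrt{\frac2T}+\sqrt{\frac{T}{2N^2}}\,\right),\qquad Z_N\to_d\mathcal N(0,1).
\]
Hence the limit is standard normal if and only if $T\to\infty$ and $T/N^2\to0$. If $T/N^2\to\infty$, intervals $\widehat\beta\pm z\Sigma^{1/2}$ have coverage tending to zero.
\end{proposition}

The leading standardized bias in this example is smallest at $T=2N$. Beyond that point more periods make it worse. Two natural strengthenings of our results are also false.

\begin{remark}\label{sharp}
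With $\nu=0$ in Assumption \ref{A}, the expansion \eqref{expansion} fails for $T=2$, even with remainder $o_P(1/N)$. For $0<\nu<2$, the conclusion of Corollary \ref{cor}(i) can fail when $T$ is a high power of $N$, so some condition on $\kappa$ is needed there.
\end{remark}

\subsection{Bias Correction}

Fix an integer $m\ge1$. For $r=1,\dots,m$, draw independent fair signs $\sigma_p^r$, one per pair. Let $\widehat\beta_r^{\pm}$ be the FE-PPML estimates computed from the outcomes $(1\pm\sigma_p^r/2)\,y_{pt}$, and set
\[
\widetilde\beta=\widehat\beta-\frac2m\sum_{r=1}^m\big(\widehat\beta_r^++\widehat\beta_r^--2\widehat\beta\big),\qquad
\widehat\Sigma=\frac1m\sum_{r=1}^m(\widehat\beta_r^+-\widehat\beta_r^-)(\widehat\beta_r^+-\widehat\beta_r^-)'.
\]
Reweighting inflates the bias by a known factor, and the two opposite signs cancel the added noise. No homogeneity across countries is needed.

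\begin{proposition}\label{inference}
Let Assumptions \ref{A} and \ref{B} hold and $\kappa N^2\to\infty$. Then $\Sigma^{-1/2}(\widetilde\beta-\beta^0)\to_d\mathcal N(0,I)$, and for each coefficient $l$,
\[
(\widetilde\beta_l-\beta^0_l)\big/\widehat\Sigma_{ll}^{1/2}\to_d t_m .
\]
Without the condition on $\kappa$, the resulting Student interval, widened on each side by $N^{-2}\log N$, has at least nominal asymptotic coverage for every sequence $T$.
\end{proposition}

If the largest variance is bounded away from zero, then $\kappa N^2\to\infty$ for every $T=o(N^2)$, whatever the serial dependence.

\section{Conclusion}\label{sec:concl}

Three-way FE-PPML has one bias that falls with the effective length of the panel and another that does not. Their sum describes the estimator to first order for every $T$, under essentially the weakest moment condition for which the bias formula is defined.

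Some limits remain. At and beyond the threshold $\kappa\asymp N^{-2}$ our interval is conservative, and we have not constructed an exactly centered estimator with the PPML variance there. Like WZ, we assume bounded conditional means and independence across pairs. We do not treat very unequal numbers of exporters and importers, and we have not studied finite-sample performance.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Cordeiro, G. and P. McCullagh (1991): Bias correction in generalized linear models. \emph{JRSS B} 53, 629--643.

Csisz\'ar, I. (1975): $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability} 3, 146--158.

Czarnowske, D. and A. Stammann (2025): (Debiased) inference for fixed effects estimators with three-dimensional panel and network data. arXiv:2512.18678.

Della Pietra, S., V. Della Pietra and J. Lafferty (1997): Inducing features of random fields. \emph{IEEE Trans. PAMI} 19, 380--393.

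Egger, P., T. Ji and Y. Wang (2026): The log of gravity under heavy tails. arXiv:2609.18750.

Fern\'andez-Val, I. and M. Weidner (2016): Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{Journal of Econometrics} 192, 291--312.

Higgins, A. (2026): Jackknife inference for fixed effects models. arXiv:2602.21903.

Jochmans, K. (2017): Two-way models for gravity. \emph{Review of Economics and Statistics} 99, 478--485.

Lam, H. (2022): A cheap bootstrap method for fast inference. arXiv:2202.00090.

Resende, L., G. Lecu\'e, L. Wilner and P. Chon\'e (2025): Statistical inference in large multi-way networks. arXiv:2512.02203.

Stammann, A. (2023): Debiased fixed effects estimation of binary logit models with three-dimensional panel data. arXiv:2311.04073.

Warner, R., D. Kenny and M. Stoto (1979): A new round robin analysis of variance for social interaction data. \emph{Journal of Personality and Social Psychology} 37, 1742--1757.

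Weidner, M. and T. Zylkin (2021): Bias and consistency in three-way gravity models. \emph{Journal of International Economics} 132, 103513. arXiv:1909.01327.

Yang, Y. and H. Zhang (2023): Three-way gravity models with multiplicative unobserved effects. \emph{Econometrics Journal} 26.

Zylkin, T. (2024): Bootstrap for gravity models. Working paper.\par}

\appendix
\section{Appendix}

\subsection{Additional Notation and Definitions}

We may assume $\nu\le1$. Constants $C$ depend only on $(C_0,\nu,K)$, so all bounds are uniform over designs. The exponent $\epsilon>0$ depends only on $\nu$ and may decrease from line to line. The sign $\lesssim$ hides constants and powers of $\log N$. We write $\|\cdot\|_\theta$ for the $L^\theta$ norm of a random variable, and treat $\tx$ one coordinate at a time. Put
\[
\kb=\max(\kappa,N^{-2}),\qquad\tau=\sqrt{\kb}/N,
\]
so that $N^{-2}\le\tau\le\kb$ and $\kb/N\le C\tau\le C/N$. A quantity is \emph{small} if it is $O(N^{-\epsilon})$ uniformly over cells, and \emph{negligible} if it is $O_P(N^{-\epsilon}\tau)$.

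For a set $F$ of the labels $i,j,t$, let $A^F$ be the unweighted average over the cells that agree with the given cell in the coordinates in $F$. Thus $A^t$ averages within a period and $A^\emptyset$ averages everything. For matrices acting on arrays, $\Gamma\prec A$ means $|\Gamma|\le CA$ entrywise. We have $E_1\prec A^{it}$, $E_2\prec A^{jt}$, $E_3\prec A^{ij}$, and by counting cells,
\begin{equation}\label{prod}
A^FA^{F'}\prec A^{F\cap F'}.
\end{equation}
The relation $\Gamma\prec A^F$ is preserved by taking adjoints and by multiplying by bounded arrays.

\subsubsection*{Known results}

For independent centered $X_q$ we use the following inequalities.
\begin{itemize}
\item Bernstein: if $X_q\le B$ and $\sum\E X_q^2\le s^2$, then $\Pr(\sum X_q>z)\le\exp\{-z^2/(2s^2+Bz)\}$.
\item Marcinkiewicz--Zygmund: $\|\sum X_q\|_\theta^2\le C\sum\|X_q\|_\theta^2$ for $2\le\theta\le3$.
\item von Bahr--Esseen: $\|\sum X_q\|_\theta^\theta\le2\sum\|X_q\|_\theta^\theta$ for $1\le\theta\le2$.
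\item Nemirovski: $\E\max_{l\le N^2}(\sum_qf_{lq}X_q)^2\le C\log N\sum\E X_q^2$ for numbers $|f_{lq}|\le1$.
\end{itemize}
If $X_{q_1\dots q_d}$ is a function of the data of $d$ distinct pairs and is centered in each of them separately, orthogonality gives
\begin{equation}\label{chaos}
\E\Big(\sum X_{q_1\dots q_d}\Big)^2\le d!\sum\E X_{q_1\dots q_d}^2 .
\end{equation}

For arrays $Z\ge0$ and $M>0$, let $\mathcal D(Z|M)=\av{Z\log(Z/M)-Z+M}$. It lies between $\av{(\sqrt Z-\sqrt M)^2}$ and $\av{(Z-M)^2/M}$. We use the following duality (Csisz\'ar, 1975; Della Pietra et al., 1997).

\smallskip
\noindent\emph{Given $\omega\ge0$, there is a unique minimizer $\widehat M$ of $\mathcal D(\cdot|M)$ among the $Z\ge0$ with $E_kZ=E_k\omega$ for $k=1,2,3$. It lies in the closure of $\{M\exp(\psi):\psi\in V\}$ and maximizes $\av{\omega\log Z-Z}$ over that closure.}

\subsection{Two Lemmas on the Fixed Effects}

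Call a set $\mathcal G$ of pairs \emph{dense} if any two exporters have at least $N/C$ common importers in $\mathcal G$ and every importer has at least $N/C$ exporters in $\mathcal G$.

\begin{lemma}\label{lem:split}
Let $\phi(z)$ be $z^2$ or $\min(z^2,1)$. Let $u\in V_1$ and $v\in V_2$ be at least $1/2$, with $A^t(u+v)\le C$ and $A^{ij}(u+v)\le C$. Let $M\ge0$ satisfy $E_1M\le Cu$, $E_2M\le Cv$, and $M\ge(u+v)/C$ on a dense set $\mathcal G$. Then every $\psi\in V$ can be written as $\psi_1+\psi_2+\psi_3$, with $\psi_k\in V_k$ and
\[
\textstyle\sum_k\av{M\phi(\psi_k)}\le C\av{M\phi(\psi)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=1_{\mathcal G}\,\phi(\psi)$. Choose $t_0$ to minimize $A^t\Phi$, and put $\Theta_{ijt}=\Phi_{ijt}+\Phi_{ijt_0}$. Set $\psi_{3,ij}=\psi_{ijt_0}$, so that $\psi-\psi_3=\psi_1+\psi_2$ with $\psi_k\in V_k$. In each period, shift a constant between $\psi_1$ and $\psi_2$ so that $\psi_1$ vanishes at an exporter $i(t)$ minimizing $A^{it}\Theta$.

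Note that $\phi(z+z')\le2\phi(z)+2\phi(z')$. If $j$ is a common importer of $i$ and $i(t)$, then $\phi(\psi_{1,it})\le C(\Theta_{ijt}+\Theta_{i(t)jt})$. Averaging over such $j$ gives
\[
\phi(\psi_1)\le C(A^{it}\Theta+A^t\Theta).
\]
On $\mathcal G$ we have $\phi(\psi_2)\le C(\Theta+\phi(\psi_1))$, and averaging over $i$ gives $\phi(\psi_2)\le C(A^{jt}\Theta+A^t\Theta)$. The bounds on $E_1M$ and $A^tu$ now yield $\av{M\phi(\psi_1)}\le C\av{u\Theta}$. The bound on $A^{ij}u$ and the choice of $t_0$ yield $\av{u\Theta}\le C\av{u\Phi}\le C\av{M\phi(\psi)}$. The same holds for $\psi_2$, and hence for $\psi_3=\psi-\psi_1-\psi_2$.
\end{proof}

\begin{lemma}\label{lem:proj}
(i) $P_{kl}=E_k+E_l+R_{kl}$ with $R_{kl}=R_{kl}^k+R_{kl}^l$, where $R^k_{kl}$ and $R^l_{kl}$ map into $V_k$ and $V_l$. Both are $\prec A^t$ for $kl=12$, $\prec A^i$ for $kl=13$, and $\prec A^j$ for $kl=23$. (ii) $|\tx|\le C$.
\end{lemma}

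\begin{proof}
(i) Within a period, $E_1E_2$ acts on $V_1$ as a Markov matrix with entries between $1/(CN)$ and $C/N$. Its stationary mean $\bar E$ is the $\lambda$-weighted period mean. By Doeblin's bound, the entries of $(E_1E_2)^d-\bar E$ are at most $C(1-1/C)^d/N$ in absolute value for $d\ge1$. Since $\bar EE_1(I-E_2)=0$, the normal equations for $P_{12}f=f_1+f_2$ are solved by
\[
f_1=E_1(I-E_2)f+\sum_{d\ge1}\big((E_1E_2)^d-\bar E\big)E_1(I-E_2)f,\qquad f_2=E_2(f-f_1).
\]
With \eqref{prod} this proves the claim for $kl=12$. For $kl=13$, fix an exporter and use the Markov matrix $E_1E_3$ on periods, whose entries are of order $1/T$. The case $kl=23$ is symmetric.

(ii) Let $\Pi=P_{12}+P_{13}+P_{23}-E_1-E_2-E_3$. It is self-adjoint, bounded in the maximum norm, and satisfies $\Pi=\Pi P$ and
\begin{equation}\label{Pi}
\Pi E_1=E_1+R_{23}E_1,\qquad \Pi E_2=E_2+R_{13}E_2,\qquad \Pi E_3=E_3+R_{12}E_3 .
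\end{equation}
Lemma \ref{lem:split} with $M=u=v=1$ gives $Px=\sum_k\psi_k$ with $\av{\psi_k^2}\le C$. Hence
\[
Px=\Pi x-R_{23}E_1\psi_1-R_{13}E_2\psi_2-R_{12}E_3\psi_3 .
\]
The last three matrices are $\prec A^\emptyset$ by \eqref{prod}, so every term is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Steps 1--3 collect estimates. Step 4 defines an explicit approximate fit $M$. Steps 5 and 6 show that the actual fit is close to it, and Steps 7 and 8 evaluate the score. Each statement about $(E_1,a,u)$ has a counterpart for $(E_2,g,v)$ with the same proof.

\step{Step 1, truncation}
Let $\omega=y/\lambda$, $\bar\omega=E_3\omega$, $\delta=\nu/4$, and
\[
L_1=N^{-\delta}/\tau,\qquad L_2=N^2\tau\log N .
\]
Then $N^{1-\delta}/C\le L_1\le N^{2-\delta}$, $L_1L_2=N^{2-\delta}\log N$ and $L_1^{-1-\nu}\le CN^{-\delta}\tau$. Define
\begin{gather*}
\dot\omega=\omega\,1\{\omega\le L_1,\ \bar\omega\le L_2\},\qquad \dot e=\dot\omega-\E\dot\omega,\qquad \dot w=E_3\dot\omega,\qquad h=E_3\dot e,\\
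r=\omega-\dot\omega,\qquad \bar r=E_3r .
\end{gather*}
Since $\Var(\bar\omega)\le C\kb$, Chebyshev's inequality gives $\Pr(\bar\omega_p>L_2)\le C(N\log N)^{-2}$ and $\E\bar\omega1\{\bar\omega>L_2\}\le C\tau$. Together with H\"older's inequality, this yields
\begin{equation}\label{tail}
\E r\le CN^{-1-\epsilon},\qquad\E r^2\le CN^{-\epsilon},\qquad\E\bar r\le C\tau .
\end{equation}
In particular $\dot w=1+h+O(\tau)$. Also $|\dot e|\le CL_1$ and $E_3|\dot e|\le C\min(L_1,L_2)\lesssim N^{1-\delta/2}$.

Truncation does not increase the order of the serial dependence. Because $0\le r\le\omega$,
\[
\|\bar r\|_2^2\le\E\bar\omega\bar r\le C\tau+C\sqrt{\kb}\,\|\bar r\|_2,
\]
so $\|\bar r\|_2\le C\sqrt{\kb}$. This norm is also small by \eqref{tail}. Using $0\le\omega_t\omega_s-\dot\omega_t\dot\omega_s\le\omega_tr_s+r_t\omega_s$, we obtain for each pair
\begin{equation}\label{cov}
\frac1{T^2}\sum_{t,s}|\Cov(\dot e_t,\dot e_s)-\Cov(e_t,e_s)|\le C\,\E(1+\bar\omega)\bar r\le C\min(\kb,N^{-\epsilon}\sqrt{\kb}).
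\end{equation}
Hence $T^{-2}\sum_{t,s}|\Cov(\dot e_t,\dot e_s)|\le C\kb$ and $\E h^2\le C\kb$.

\step{Step 2, linear terms and good periods}
Split $\Pi\dot e=a+g+h'$, where
\[
a=(E_1+R^1_{12}+R^1_{13})\dot e,\qquad g=(E_2+R^2_{12}+R^2_{23})\dot e,\qquad h'=(E_3+R^3_{13}+R^3_{23})\dot e .
\]
For $f$ equal to $1$ or $\tx$, define
\[
Y_f=E_3(f(a+g)),\qquad Y'_f=E_3(fag),\qquad\Lambda_f=E_1(f(g+h-Y_1)).
\]
The adjoints of \eqref{Pi} give
\begin{equation}\label{normal}
h-Y_1=h'-E_3R_{12}\dot e,\qquad E_1\dot e-a-\Lambda_1=\Gamma_0\dot e,
\end{equation}
where $\Gamma_0=E_1E_3R_{12}-E_1R_{23}\prec A^\emptyset$.

Call $\Gamma\dot e$, with $\Gamma$ nonrandom, a \emph{period term} if $\Gamma\prec A^t$, and a \emph{country term} if $\Gamma\prec A^i+A^j+A^\emptyset$. Their variances are $O(N^{-2})$ and $O(\kb/N)$ respectively, and that of $\Gamma_0\dot e$ is $O(\tau^2)$. By \eqref{prod}, $Y_f$ and $E_1h$ are country terms. Each of $a-E_1\dot e$ and $\Lambda_f$ is a period term plus a country term.

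For a linear function $\ell$ of $\dot e$, let $\ell^{(q)}$ be the contribution of pair $q$. Let $\pi^1_{pq}$ equal $1/N$ if $p$ and $q$ have the same exporter and $1/N^2$ otherwise. Define $\pi^2_{pq}$ likewise with importers, and put $\pi=\pi^1+\pi^2$. At the cell $(p,t)$, with $\zeta_q=|\dot e_{qt}|+T^{-1}\sum_s|\dot e_{qs}|$,
\begin{equation}\label{env}
|a^{(q)}|\le C\pi^1_{pq}\zeta_q,\qquad|g^{(q)}|\le C\pi^2_{pq}\zeta_q,\qquad|Y_f^{(q)}|\le C\pi_{pq}\zeta_q,\qquad\|\zeta_q\|_{2+\nu}\le C .
\end{equation}
So $\|a\|_{2+\nu}\le CN^{-1/2}$ by the Marcinkiewicz--Zygmund inequality.

Call a period \emph{good} if the following bounds, and their counterparts, hold at all of its cells:
\begin{enumerate}
\item[(a)] the finitely many period and country terms just named are at most $N^{-\epsilon}$ in absolute value;
\item[(b)] $-N^{-\epsilon}\le E_1\dot e\le L_1(\log N)^2/N$;
\item[(c)] $E_1\big((1+\dot w)|E_2\dot e|\big)\le N^{-\epsilon}$.
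\end{enumerate}
A given period is bad with probability $O(N^{-100})$, by Bernstein's inequality and a union bound. Indeed, in (a) the summands over pairs are $\lesssim N^{-\delta/2}$ and the variance is $O(1/N)$. In (b) the summands lie between $-C/N$ and $CL_1/N$, and the variance is $O(1/N)$. In (c) the summands are independent across importers $j$, and their sum has mean $O(N^{-1/2})$. After capping $|E_2\dot e|$ at the bound in (b), each is nonnegative and $\lesssim L_1L_2/N^2\lesssim N^{-\delta}$.

From now on we work on the event $\mathcal E$ on which:
\begin{itemize}
\item $\bar\omega\le L_2$ for all pairs;
\item the share of bad periods is at most $N^{-90}$;
\item $E_3(a^2+g^2)\le N^{-\epsilon}$ for all pairs;
\item $\mathcal G=\{p:\dot w_p\ge1/4\}$ is dense.
\end{itemize}
We have $\Pr(\mathcal E)\to1$. The first two conditions follow from Step 1 and Markov's inequality. For the third, $A^{ij}a^2$ depends only on $i$ and has $L^{1+\nu/2}$ norm $O(1/N)$, so a union bound over $N$ exporters suffices. For the fourth, the events $\{\dot w_p\ge1/4\}$ are independent and have probability at least $1/C$ by the Paley--Zygmund inequality, so Bernstein's inequality applies.

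Let $\chi$ indicate the good periods, and put $u=1+\chi a$ and $v=1+\chi g$. Then $u\ge1/2$ and $\chi|a|\le u\lesssim\kb^{-1/2}$. The arrays $Y_f$, $Y'_f$ and $E_3|uv-1|$ are small. In good periods $E_1\dot w-1$, $E_1((1+\dot w)|g|)$ and $A^t|a|$ are small. Consequently $E_1\dot w\le C$ in all periods. Finally, $a$, $g$, $\dot\omega$ and $\dot w$ are $O(N^2)$ surely. Bad periods therefore change time averages of the products below by $O(N^{-50})$, and we drop such errors without comment.

\step{Step 3, moment bounds}
We prove four claims.

\smallskip\noindent\emph{Claim 1: $\E\dot wY_f^2\lesssim\tau$ and $\E\dot w|Y'_f|\lesssim\tau$.}
At pair $p$, $Y_f-Y_f^{(p)}$ is independent of $\dot w_p$, and $\dot w\le L_2$. So $\E\dot wY_f^2\le C\kb/N+CL_2\kb/N^2\lesssim\tau$.

Next write $Y'_f=\sum_{q,q'}E_3(fa^{(q)}g^{(q')})$. The terms with $q=q'$ have total $L^1$ norm at most $C\sum_q\pi^1_{pq}\pi^2_{pq}\le CN^{-2}$, and $L_2N^{-2}\lesssim\tau$. A term with $q\ne q'$ has second moment at most
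\[
\frac C{T^2}\sum_{t,s}|\Cov(a^{(q)}_t,a^{(q)}_s)|\,|\Cov(g^{(q')}_t,g^{(q')}_s)|\le C\kb\,(\pi^1_{pq}\pi^2_{pq'})^2,
\]
because the coefficient of $\dot e_{qs}$ in $a_t^{(q)}$ is $O(\pi^1_{pq}(1\{s=t\}+1/T))$. By \eqref{chaos} these terms sum to $O(\tau)$ in $L^2$. Since $\|\dot w\|_2\le C$, the claim follows.

\smallskip\noindent\emph{Claim 2: $\av{\Lambda_f^2}=O_P(\tau)$, and $\av{\chi|a|\Lambda_f^2}$ is negligible.}
The first part follows from the variances above. For the second, let $\ell$ be the period part of $\Lambda_f$. Within a period $\E\max\ell^2\lesssim N^{-2}$ by Nemirovski's inequality, and $\chi A^t|a|$ is small. For the country part $\ell$, we have $\chi|a|\ell^2\le N^{-\epsilon}|a\ell|$ and $\E|a\ell|\le CN^{-1/2}(\kb/N)^{1/2}=C\tau$.

\smallskip\noindent\emph{Claim 3: $J_f=E_1(fh(g-Y_1))$ is small in good periods, and $\av{\chi uJ_f^2}$ is negligible.}
Smallness follows from $|h|\le C(1+\dot w)$ and Step 2. With $\ell=g-Y_1$, split $J_f=J'+J''$. Here $J''$ collects the products $h_p\ell^{(p)}$, and $J'$ collects the products $h_p\ell^{(q)}$ with $q\ne p$. In good periods $J_f^2\le4J'^2+CN^{-\epsilon}|J''|$.

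By \eqref{chaos} and \eqref{env}, $\E J'^2\le C\tau^2$, so $\E uJ'^2\lesssim\kb^{-1/2}\tau^2=\tau/N$. For $J''$, use $|a|\le|a-a^{(p)}|+C\zeta_p/N$, where the first term is independent of pair $p$:
\[
\E(1+|a|)|J''|\le C\max_p\big(N^{-1}\E|h_p|\zeta_p+N^{-2}\E|h_p|\zeta_p^2\big)\le C(\tau+L_2N^{-2})\lesssim\tau .
\]

\smallskip\noindent\emph{Claim 4: $\av{hY'_{\tx}}$ and $\av{hY_{\tx}Y_1}$ are negligible.}
Both are averages over $t$ of sums $N^{-2}\sum_{p,q,q'}f_ph_p\ell_p^{(q)}\ell_p'^{(q')}$. Here $f_p$ is nonrandom and bounded, and $|\ell_p^{(q)}|+|\ell_p'^{(q)}|\le C\pi_{pq}\zeta_q$. We bound four groups of terms in $L^1$.
\begin{itemize}
\item If $p,q,q'$ are distinct, \eqref{chaos} gives $C\sqrt{\kb}N^{-2}$.
\item If $q=q'\ne p$, condition on pair $q$ and sum over the independent $h_p$. As $\sum_p\pi_{pq}^4\le CN^{-3}$, this gives $C\sqrt{\kb}N^{-3/2}$.
\item If exactly one of $q,q'$ equals $p$, independence gives $CN^{-3/2}\max_p\E|h_p|\zeta_p\le C\sqrt{\kb}N^{-3/2}$.
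\item If $q=q'=p$, put $\theta=(2+\nu)/\nu$. Then $\E|h_p|\zeta_p^2\le C\|h_p\|_\theta\le CL_2^{1-2/\theta}\kb^{1/\theta}$, which gives a bound $\lesssim N^{-2/\theta}\tau$.
\end{itemize}

\step{Step 4, an approximate fit}
Define
\[
w=\frac{\dot w}{E_3(uv)}+N^{-3},\qquad M=uvw .
\]
Then $M\ge N^{-3}/4$ and $\log M\in V$. Since $E_3(uv)=1+Y_1+Y'_1$,
\begin{equation}\label{w}
w=\dot w(1-Y_1+\rho)+N^{-3},\qquad|\rho|\le C(Y_1^2+|Y_1'|).
\end{equation}
Multiplying out, in good periods,
\[
vw=1+(g+h-Y_1)+h(g-Y_1)+\dot w(v\rho-gY_1)+O(\tau v).
\]
Therefore $E_1(fM)=u(E_1f+\Lambda_f+\mathcal R_f)$, where
\[
\mathcal R_f=J_f+E_1\big(f\dot w(v\rho-gY_1)\big)+O(\tau).
\]
The array $\chi\mathcal R_f$ is small. By the Cauchy--Schwarz inequality, and because $E_1(\dot wv)\le C$ and $E_1(\dot w|g|)$ is small in good periods,
\[
\av{\chi u\,[E_1(f\dot w(v\rho-gY_1))]^2}\le C\av{uv\dot w(\rho^2+N^{-\epsilon}Y_1^2)}\le CN^{-\epsilon}\av{\dot w(Y_1^2+|Y_1'|)} .
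\]
Claims 1 and 3 now show that $\av{\chi u\mathcal R_f^2}$ is negligible.

Taking $f=1$ shows that $E_1M/u-1$ is small in good periods. In bad periods $E_1M=E_1w\le C$. So $M$ satisfies the conditions of Lemma \ref{lem:split}. Now take $f=\tx$. We have $E_k\tx=0$ and $E_3(\tx M)=w(Y_{\tx}+Y'_{\tx})$, so Claims 1 and 2 give
\begin{equation}\label{margins}
\textstyle\sum_k\av{(E_k(\tx M))^2/E_kM}=O_P(\tau(\log N)^C).
\end{equation}

\step{Step 5, a nearby table with the observed margins}
Let
\[
M^\circ=\chi uv\,E_3(\chi\dot\omega)/E_3(\chi uv).
\]
Then $E_3M^\circ=E_3(\chi\dot\omega)$. Also $0\le M^\circ\le M$, and $M-M^\circ\le CN^{-3}uv$ in good periods. Put $d_k=E_k(\chi\dot\omega-M^\circ)$ for $k=1,2$. These vanish in bad periods. In good periods, \eqref{tail}, \eqref{normal} and Step 4 give
\[
d_1=\Gamma_0\dot e-a\Lambda_1-u\mathcal R_1+O(N^{-1-\epsilon}u).
\]
So $d_1/u$ is small. Since $a^2/u\le|a|$ in good periods, Claim 2 and Step 4 show that $\av{d_1^2/u}$ is negligible.

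We now repair these margins. Fix a period, and let $z_i$ and $z'_j$ be the row and column totals of $\lambda(\chi\dot\omega-M^\circ)$. First spread $z_j'$ evenly over the pairs of $\mathcal G$ with importer $j$. The row totals $z_i^*$ that remain to be supplied add to zero. Next, for each ordered couple of exporters $(i,i')$, spread $(z_i^*-z_{i'}^*)/N$ evenly over the pairs $(i,j)$ for which $j$ is a common importer of $i$ and $i'$ in $\mathcal G$. This supplies $z_i^*$ to row $i$ and, by antisymmetry, nothing to any column.

Call the resulting array $\lambda\Delta$. Then $E_1\Delta=d_1$ and $E_2\Delta=d_2$. The map from $(z,z')$ to $\lambda\Delta$ is linear and the same in every period, and $z$ and $z'$ sum to zero over periods. Hence $E_3\Delta=0$. Since $\mathcal G$ is dense,
\[
|\Delta|\le C1_{\mathcal G}\big(|d_1|+|d_2|+A^t|d_1|+A^t|d_2|\big).
\]
On $\mathcal G$ in good periods, $M^\circ\ge(u+v)/C$. It follows that $|\Delta|\le M^\circ/2$ for large $N$. The Cauchy--Schwarz inequality gives $\av{\Delta^2/M}\le C\av{d_1^2/u+d_2^2/v}$.

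The table $Z=M^\circ+\Delta+(\omega-\chi\dot\omega)$ is thus nonnegative and has the same three margins as $\omega$. By convexity of $\mathcal D$ in its first argument,
\begin{align*}
\mathcal D(Z|M)&\le\mathcal D(M^\circ+\Delta|M)+\av{(\omega-\chi\dot\omega)\log(Z/M)}\\
&\le2\av{\Delta^2/M}+2\av{M-M^\circ}+\av{(\omega-\chi\dot\omega)\log(2+4N^3\omega)} .
\end{align*}
The first two terms are negligible. On $\mathcal E$, $\omega-\chi\dot\omega=\omega1\{\omega>L_1\}+(1-\chi)\dot\omega$, and
\[
\E\,\omega1\{\omega>L_1\}\log(2+4N^3\omega)\lesssim L_1^{-1-\nu}\le CN^{-\delta}\tau .
\]
So $\mathcal D(Z|M)$ is negligible.

\step{Step 6, the actual fit}
All bounds in this step are uniform over $|\beta-\beta^0|\le\tau\log N$. Let $M_\beta=M\exp(x'(\beta-\beta^0))$, and let $\lambda\widehat M_\beta$ be the PPML fit at $\beta$. By duality,
\[
\mathcal D(\widehat M_\beta|M_\beta)\le\mathcal D(Z|M_\beta)\le\mathcal D(Z|M)+C|\beta-\beta^0|\av{|Z-M|}+C|\beta-\beta^0|^2 .
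\]
This is negligible, because $\av{|Z-M|}=O_P(\mathcal D(Z|M)^{1/2})$. Moreover, Lemma \ref{lem:split} and \eqref{margins} continue to hold with $M_\beta$ in place of $M$.

For $\psi\in V$, let $\mathcal H^2=\av{M_\beta(\exp(\psi/2)-1)^2}$. Split $\psi$ by Lemma \ref{lem:split} with $\phi(z)=\min(z^2,1)$, and let $\psi_k^*$ be $\psi_k$ clipped to $[-1,1]$. Since $\phi(\psi)\le C(\exp(\psi/2)-1)^2$, we get $\sum_k\av{M_\beta\psi_k^{*2}}\le C\mathcal H^2$. Cell by cell,
\[
\Big|\exp(\psi)-1-\sum_k\psi_k^*\Big|\le C(\exp(\psi/2)-1)^2+C\sum_k\psi_k^{*2}.
\]
This is Taylor's formula if all $|\psi_k|\le1$. Otherwise it holds because the last sum is at least one. As $\psi_k^*\in V_k$, the Cauchy--Schwarz inequality gives
\[
|\av{\tx M_\beta(\exp(\psi)-1)}|\le C\mathcal H^2+C\mathcal H\Big(\sum_k\av{(E_k(\tx M_\beta))^2/E_kM_\beta}\Big)^{1/2}.
\]
Both sides are continuous in the table $M_\beta\exp(\psi)$, so the bound extends to $\widehat M_\beta$. There $\mathcal H^2\le\mathcal D(\widehat M_\beta|M_\beta)$. We conclude that $\av{\tx(\widehat M_\beta-M_\beta)}$ is negligible.

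\step{Step 7, evaluating $\av{\tx M}$}
We have $\av{\tx M}=\av{w(Y_{\tx}+Y'_{\tx})}$. By \eqref{w} and Claim 1, this equals $\av{(1+h)(Y_{\tx}+Y'_{\tx}-Y_{\tx}Y_1)}$ up to a negligible error. Now $\av{Y_{\tx}}=0$, so Claim 4 gives
\[
\av{\tx M}=\av{\tx\,[ag+(a+g)(h-Y_1)]}+\text{negligible}.
\]
Because $\tx$ is orthogonal to each $V_k$, for every array $f$,
\[
\tfrac12\av{\tx(P_{kl}f)^2}=\av{\tx\cdot(E_k+R^k_{kl})f\cdot(E_l+R^l_{kl})f}=:\av{f\,\Gamma_{kl}f}.
\]
By \eqref{prod}, $\Gamma_{12}\prec A^t$, $\Gamma_{13}\prec A^i$ and $\Gamma_{23}\prec A^j$. This proves the stated orders of the $b_{kl}$. Substituting \eqref{normal} and using \eqref{prod} again,
\[
\av{\tx\,[ag+(a+g)(h-Y_1)]}=\av{\dot e\,(\Gamma_{12}+\Gamma_{13}+\Gamma_{23}+\Gamma_*)\dot e},\qquad\Gamma_*\prec A^\emptyset .
\]
The form with $\Gamma_*$ has mean $O(\kb/N^2)$. Replacing $\dot e$ by $e$ changes the mean of the $\Gamma_{12}$ form by $O(N^{-2-\epsilon})$, by \eqref{tail}. It changes the means of the other two by $O(N^{-\epsilon}\tau)$, by \eqref{cov}. So the total mean is $-Wb+O(N^{-\epsilon}\tau)$.

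It remains to bound the fluctuations. Write each form as $\sum_{q,q'}Q_{qq'}$. For $\Gamma_{12}$, $Q_{qq'}$ is a sum over $t$ of $\dot e_{qt}\dot e_{q't}$ with coefficients $O(N^{-4}T^{-1})$. For the other forms it is a sum over $t,s$ of $\dot e_{qt}\dot e_{q's}$ with coefficients $O(N^{-2}\pi_{qq'}T^{-2})$.

For $q\ne q'$, $\E Q_{qq'}^2$ is $O(N^{-8}\kb)$ in the first case and $O(N^{-4}\pi_{qq'}^2\kb^2)$ in the second. By \eqref{chaos}, these terms sum to $O(N^{-1/2}\tau)$ in $L^2$.

For $q=q'$, let $1/\theta=1/2+1/(2+\nu)$, so that $1<\theta\le1+\nu/2$. In the first case $\|Q_{qq}\|_\theta\le CN^{-4}$. In the second, the sum over $s$ is controlled in $L^2$ by \eqref{cov}, and H\"older's inequality gives $\|Q_{qq}\|_\theta\le CN^{-3}\sqrt{\kb}$. Both bounds are $O(N^{-2}\tau)$. By the von Bahr--Esseen inequality, $\sum_q(Q_{qq}-\E Q_{qq})=O_P(N^{2/\theta-2}\tau)$. Hence $\av{\tx M}+Wb$ is negligible.

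\step{Step 8, conclusion}
The function $\mathcal L$ is finite and concave. At each $\beta$ it is touched from below by the smooth function obtained by holding the fitted fixed effects constant. So it is differentiable, and since $\widehat M_\beta$ matches the margins of $\omega$,
\[
n^{-1}\nabla\mathcal L(\beta)=\av{x(\omega-\widehat M_\beta)}=U-\av{\tx\widehat M_\beta}.
\]
Since $E_3|uv-1|$ is small and $\av{\tx x'\dot w}=W+O_P(\tau)$, we have $\av{\tx x'M}=W+O_P(N^{-\epsilon})$. Steps 6 and 7 then give, uniformly over $|\beta-\beta^0|\le\tau\log N$,
\[
n^{-1}\nabla\mathcal L(\beta)=U+Wb-W(\beta-\beta^0)+\text{negligible}.
\]
Independence across pairs and $|\tx|\le C$ give $\Var(U)=O(\kappa/N^2)$, so $U+Wb=O_P(\tau)$. With probability approaching one, the gradient therefore points inward on the boundary of the ball. By concavity, maximizers exist and all lie inside it. Setting the gradient to zero gives \eqref{expansion}.

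\subsubsection*{Translation to the notation of WZ}

Let $\vartheta_{ijt}=\lambda_{ijt}/\sum_s\lambda_{ijs}$ and $\bar e_{ij}=\vartheta_{ij}'e_{ij}$. The objects in WZ are
\[
\bar H_{ij}=\operatorname{diag}(\lambda_{ij})-\lambda_{ij}\vartheta_{ij}',\qquad S_{ij}=\bar H_{ij}e_{ij},\qquad H_{ij}=(1+\bar e_{ij})\bar H_{ij},\qquad W_N=TW,
\]
and their third derivative satisfies $z'(\bar G_{ij}\tx_{ij})z=-\sum_t\lambda_{ijt}\tx_{ijt}(z_t-\vartheta_{ij}'z)^2$. With $z_i=(\sum_j\bar H_{ij})^\dagger\sum_jS_{ij}$, we have $(P_{13}e)_{ijt}=\bar e_{ij}+z_{it}-\vartheta_{ij}'z_i$. Hence
\[
-\tfrac12\sum_t\lambda_{ijt}\tx_{ijt}(P_{13}e)_{ijt}^2=-\tx_{ij}'(H_{ij}-\bar H_{ij})z_i+\tfrac12z_i'(\bar G_{ij}\tx_{ij})z_i .
\]
Taking expectations and summing over pairs gives the two traces that define $NB_N$. So $b_{13}=W_N^{-1}B_N/(N-1)$, and $b_{23}$ is symmetric. \qed

\subsection{Proofs of Corollary \ref{cor}, Proposition \ref{example} and Remark \ref{sharp}}

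\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{B} gives Lindeberg's condition for $U$ and shows that $\Sigma^{1/2}$ is of exact order $\sqrt\kappa/N$. Relative to this order, $b$ is $O(\sqrt\kappa+1/(N\sqrt\kappa))$ and the remainder is $O_P(N^{-\epsilon}(1+1/(N\sqrt\kappa)))$. This proves (i) and (ii). In (iii), every term of \eqref{expansion} other than $b_{12}$ is $o_P(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Checking the three margins shows that $\tx=x+(-1)^t/(N-1)$. Thus $W\to1$, the assumptions hold, and $\Sigma=(2+o(1))/(N^2T)$. With $\sigma^2=2+x$ we have $\av{\tx\sigma^2}=W$.

Here $P_{13}=A^{it}+A^{ij}-A^i$, so $\frac12\av{\tx(P_{13}e)^2}=\av{\tx\,(A^{it}e-A^ie)\,A^{ij}e}$. The array $\E[A^ie\,A^{ij}e]$ lies in $V_3$, and $\E[A^{it}e\,A^{ij}e]=\sigma^2/((N-1)T)$. Hence $b_{13}=b_{23}=-1/((N-1)T)$.

Within a period, with dots denoting sums, the two-way fit with a missing diagonal is (Warner et al., 1979)
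\[
(P_{12}e)_{ij}=\frac{(N-1)e_{i\cdot}+e_{\cdot i}}{N(N-2)}+\frac{(N-1)e_{\cdot j}+e_{j\cdot}}{N(N-2)}-\frac{e_{\cdot\cdot}}{(N-1)(N-2)} .
\]
Only the product of the first two terms survives multiplication by $\tx$ and averaging. Its mean is $((N-1)^2\sigma^2_{ij}+\sigma^2_{ji})/(N(N-2))^2$, and $\sigma^2$ is symmetric. So
\[
b_{12}=-\frac{(N-1)^2+1}{N^2(N-2)^2},\qquad b=-(1+o(1))\Big(\frac2{NT}+\frac1{N^2}\Big).
\]
The remainder in \eqref{expansion} is $o_P(\Sigma^{1/2}+|b|)$. Dividing by $\Sigma^{1/2}$ gives the result.
\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
Let $y^0$ be the data of Proposition \ref{example}, let $0\le\nu<2$, and put $s=(n\log N)^{1/(2+\nu)}$. Let $y=(1-s^{-1-\nu})y^0+J$. The $J_{ijt}$ are independent of each other and of $y^0$, equal $s\sigma^2_{ijt}$ with probability $s^{-2-\nu}/\sigma^2_{ijt}$, and are zero otherwise. Then $y$ has mean one and bounded moments of order $2+\nu$.

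With probability approaching one, $J\equiv0$. In that case $\widehat\beta$ is the same for $y$ and $y^0$, and $U$ changes by a factor $1+o(1)$. But the computation above shows that $b$ is multiplied by $1+(1+o(1))s^{-\nu}$.

For $\nu=0$ and $T=2$, $b$ therefore moves by order $1/N$. The expansion holds for $y^0$, so it fails for $y$. For $0<\nu<2$, both designs satisfy Assumptions \ref{A} and \ref{B}, and $b$ moves by at least a constant times $N^{-2}s^{-\nu}$. As $\nu/(2+\nu)<1/2$, this is of larger order than the standard error $n^{-1/2}$ when $T$ is a high power of $N$. The limit in Corollary \ref{cor}(i) then fails for at least one of the two designs.
\end{proof}

\subsection{Proof of Proposition \ref{inference}}

Let $\xi_p=1+\sigma_p/2$ for one draw of signs, and let $\widehat\beta^\xi$ be computed from $\xi y$. We claim that if $\kappa N^2\to\infty$, then
\begin{equation}\label{boot}
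\widehat\beta^\xi-\beta^0=W^{-1}\sum_p\xi_pU_p+\tfrac54b+o_P(\sqrt\kappa/N).
\end{equation}
By passing to subsequences, we may assume that $\kappa$ is bounded away from zero or tends to zero.

\step{The case $\liminf\kappa>0$}
Treat $\xi$ as random. The data $\xi y$ satisfy Assumption \ref{A} with the same $\lambda$. Their errors are $\xi e+(\xi-1)$, and the two parts are uncorrelated. The second part lies in $V_3$, so it contributes nothing to $U$, $b_{13}$ or $b_{23}$. The first part multiplies all covariances by $\E\xi_p^2=5/4$. The term $b_{12}$ is $O(N^{-2})$ for both data sets. Proposition \ref{main} gives \eqref{boot}.

\step{The case $\kappa\to0$}
Condition on $\xi$. The data $\xi y$ then follow the model with mean $\xi\lambda$, with the same errors $e$, and with $\kappa$ changed by a bounded factor. Their information matrix $W^\xi$ is at least $W/2$. By Proposition \ref{main}, both the bias and the remainder are of smaller order than $\sqrt\kappa/N$, as is $b$.

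The new residualized regressor is $\tx-\psi$, where $\psi\in V$ is the $\xi\lambda$-weighted projection of $\tx$. Splitting $\psi$ by Lemma \ref{lem:split},
\[
\av{\xi\psi^2}=\av{\xi\tx\psi}\le C\av{\psi^2}^{1/2}\sum_k\av{(E_k(\xi\tx))^2}^{1/2}.
\]
Now $E_3(\xi\tx)=0$, while $E_1(\xi\tx)$ and $E_2(\xi\tx)$ have mean zero and variance $O(1/N)$. So $\av{\psi^2}=O_P(1/N)$, which gives $W^\xi=W+o_P(1)$. By the definition of $\kappa$,
\[
\Var(\av{\xi\psi e}\mid\xi)\le C\kappa N^{-2}\av{\psi^2}.
\]
The new score is therefore $\av{\xi\tx e}+o_P(\sqrt\kappa/N)$, and \eqref{boot} follows.

\step{Conclusion}
Apply \eqref{boot} to the signs $\pm\sigma^r$ and combine it with \eqref{expansion}. Up to errors $o_P(\sqrt\kappa/N)$,
\[
\widetilde\beta-\beta^0=W^{-1}\sum_pU_p,\qquad\widehat\beta_r^+-\widehat\beta_r^-=W^{-1}\sum_p\sigma_p^rU_p .
\]
These $m+1$ vectors are uncorrelated, each has variance $\Sigma$, and their summands are independent across pairs. By Assumption \ref{B} and Lindeberg's theorem, after standardization they converge to independent standard normal vectors. This gives both limits.

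Finally, along any subsequence on which $\kappa N^2$ is bounded, Proposition \ref{main}, applied conditionally on the signs, gives $\widetilde\beta-\beta^0=O_P(N^{-2})$. The widened interval then covers with probability approaching one. \qed

\end{document}
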